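\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\BC}{\mathbb{C}} \newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}} \newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}} \newcommand{\CI}{\mathcal{I}}
\newcommand{\CM}{\mathcal{M}} \newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\ff}{\mathfrak{f}} \newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Frob}{\mathrm{Frob}} \newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\SL}{\mathrm{SL}} \newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\dv}{div} \DeclareMathOperator{\ord}{ord}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

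\begin{document}

\title{Quadratic torsion of modular Jacobian varieties via logarithmic derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a quadratic character of odd conductor $\ff$ and let $N$ be a multiple of $\ff^2$. We give a short proof that, for every prime $q\nmid 6N$, a point of $J_0(N)$ of $q$-power order on which the Galois group acts through $\chi$ is cuspidal. This contains Ren's theorem on $J_0(DC)$ and removes its congruence conditions on $q$. The proof compares logarithmic derivatives in characteristic $q$, and it computes neither the order of a cuspidal group nor the index of an Eisenstein ideal.
\end{abstract}

\maketitle

\section{Introduction}
Let $J_0(N)$ be the Jacobian of the modular curve $X_0(N)$ over $\BQ$. The differences of cusps generate a finite subgroup $\CC_0(N)$ of $J_0(N)(\overline{\BQ})$, and one would like to know how much of the torsion it accounts for. For a prime $q$, the equality $J_0(N)(\BQ)[q^\infty]=\CC_0(N)(\BQ)[q^\infty]$ has been obtained
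\begin{itemize}
  \item for $N$ prime, by Mazur \cite{M};
  \item for $N$ square-free and $q\geq5$, by Ohta \cite{Oh}, with a second proof for $q\nmid 6N$ by Ribet and Wake \cite{RW};
  \item for $q\geq5$ with $q^2\nmid N$, by Yoo \cite{Y};
  \item for all $N$ and $q$, in a recent preprint of Najman, Nie, Wei, Zhu and Zou \cite{N}, which also reports a proof announced by Laurent.
\end{itemize}
Now let $\chi$ be a quadratic Dirichlet character, the trivial character being allowed. For a $\Gal(\overline{\BQ}/\BQ)$-module $A$, such as $J_0(N)(\overline{\BQ})$ or $\CC_0(N)$, put
\[A(\chi):=\{P\in A\mid \sigma P=\chi(\sigma)P\text{ for all }\sigma\in\Gal(\overline{\BQ}/\BQ)\}.\]
Ren \cite[Theorem 1.1]{Re} proved that $J_0(DC)(\chi)[q^\infty]=\CC_0(DC)(\chi)[q^\infty]$ when $D$ is odd and square-free, $C\mid D$, the conductor $\ff$ of $\chi$ divides $C$, and
\[q\nmid 6D\cdot\prod_{p\mid D/C}(p-1)\cdot\prod_{p\mid C/\ff}(p^2-1).\]
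We give a simpler proof of this result, in the following stronger form.

\begin{thm}\label{main}
Let $\chi$ be a quadratic character of odd conductor $\ff\geq1$, and let $N=\ff^2M$ with $M$ a positive integer. Then
\[J_0(N)(\chi)[q^\infty]=\CC_0(N)(\chi)[q^\infty]\]
for every prime $q\nmid 6N$.
\end{thm}

Ren's theorem follows on taking $N=DC$: here $\ff$ is odd, $\ff^2\mid DC$, and $q\nmid 6D$ implies $q\nmid 6N$.

The proof takes place on the fibre of $X_0(N)$ at $q$. Let $P\in J_0(N)(\chi)[q^n]$, let $Z$ be a divisor representing its reduction, and write $q^nZ=\dv(g)$. There are three steps.
\begin{enumerate}
  \item The Galois action on $P$ imposes recursions on the Fourier coefficients of $dg/g$.
  \item Certain products of translates of the discriminant $\Delta$ obey the same recursions. Dividing $g$ by one of them, we remove the coefficients whose index divides $M$. The coefficients that survive are then too sparse to come from a nonzero modular form.
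  \item In characteristic $q$, a function with zero differential is a $q$-th power. Repeating the argument $n$ times, we write $g$ as a modular unit times a $q^n$-th power, so that $P$ is cuspidal.
\end{enumerate}

Ren's proof follows Mazur and Ohta in comparing the orders of two groups. It needs the constant terms and periods of a basis of Eisenstein series, the nonvanishing modulo $q$ of twisted $L$-values, the indices of Eisenstein ideals, and a study of old and new maximal ideals through the local Galois representations of newforms. The proof in \cite{RW}, which treats $C=1$, computes no orders, but it determines the structure of a quotient of the Hecke algebra, again through such representations. None of this is needed here. We quote only standard facts, chiefly those listed in \S2.

Several ideas are borrowed. The passage from $P$ to $dg/g$ is due to Cartier and Serre. Mazur \cite[II.14.7]{M} used it to prove a cyclicity statement, and it plays the same role in \cite{Oh,Re,RW}. The results of \S3 are variants of lemmas of Atkin and Lehner \cite{AL}, of Mazur \cite[II.5.9]{M} and of Ohta \cite[(2.1.1)]{Oh}, and we prove them directly. Our use of ramification at the primes dividing $\ff$ corresponds to \cite[\S5.4]{Re}.

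The work closest in method is \cite{N}. Its authors also factor a function as a unit times a power \cite[Theorem 1.5]{N}, by using the Eichler--Shimura relation to match its expansion with that of a unit, and they too use translations and inertia groups. They work in characteristic zero, where they extract the root by a descent resting on the unbounded denominators theorem of Calegari, Dimitrov and Tang. Step (3) and \S3 take the place of that descent, at the price of excluding $q\mid 6N$. The results over cyclotomic fields in \cite[Theorem 1.7]{N}, and a later theorem of Ren quoted there, leave out the primes dividing $\varphi(\ff)$. So they do not contain \cite[Theorem 1.1]{Re}, as the case $D=C=\ff=11$, $q=5$ shows.

In \S2 we list the facts we quote. We prove a vanishing criterion in \S3 and the factorization of $g$ in \S4. Theorem~\ref{main} is deduced in \S5.

\medskip
\textbf{Notations}:

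The letters $p,\ell,q$ denote primes, and $\fq=e^{2\pi iz}$.

For a series $G$ in $\fq$, we write $a_m(G)$ for the coefficient of $\fq^m$, with $a_m(G)=0$ for $m\notin\BZ$. For a nonzero Laurent series $g$ over a field, $\partial g:=\frac{\fq}{g}\frac{dg}{d\fq}$.

For $F$ of weight $w$ and $\gamma=\mat abcd\in\SL_2(\BQ)$, we put $(F|\gamma)(z)=(cz+d)^{-w}F(\gamma z)$. We write $t_x=\mat 1x01$.

$E_w$ is the Eisenstein series of level one and weight $w$ with constant term $1$, and $\Delta=\fq\prod_{m\geq1}(1-\fq^m)^{24}$. Thus $\partial\Delta=E_2=1-24\sum_{m\geq1}\sigma_1(m)\fq^m$.

\section{Preliminaries}
Fix a prime $q\geq5$. Let $K\subset\BC$ be the field generated by the roots of unity of order prime to $q$, and let $\CO$ be the valuation ring of a place of $K$ above $q$. This is a discrete valuation ring with uniformizer $q$ and residue field $k=\overline{\BF}_q$. A bar denotes reduction modulo $q$. We write $\phi$ both for the automorphism of $K$ that raises these roots of unity to the $q$-th power and for the automorphism $a\mapsto a^q$ that it induces on $k$.

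In the following facts, $L$ is any positive integer prime to $q$.
\begin{description}
  \item[F1] (Good reduction; \cite{DR}, \cite{KM}.) The curve $X_0(L)$ has a smooth proper model over $\BZ_{(q)}$ with geometrically connected fibres, and the degeneracy maps extend to finite flat maps of these models. Over $\CO$ the cusps are disjoint sections, and $\fq$ is a formal parameter along the rational cusp $\infty$. Away from the cusps, the map $j$ on $X_0(L)_k$ has ramification indices at most $3$.
  \item[F2] (The $\fq$-expansion principle; \cite[\S1.6]{K1}, \cite[VII.3]{DR}.) If a modular form $F$ on $\Gamma(L)$ has all its Fourier coefficients in $q\CO$, then so does $F|\gamma$ for every $\gamma\in\SL_2(\BZ)$.
  \item[F3] (\cite[Appendix]{K2}.) As $K$ is unramified at the odd prime $q$, the reduction map $J_0(L)(K)_\tor\rightarrow J_0(L)(k)$ is injective.
  \item[F4] (The Eichler--Shimura relation; \cite[\S8.7]{DS}.) For $\ell\nmid Lq$, we have $\Frob_\ell^2-T_\ell\Frob_\ell+\ell=0$ on $J_0(L)[q^\infty]$.
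  \item[F5] (Semistable reduction; \cite[VI.6.9]{DR}, \cite[3.5]{Gr}.) If $p$ exactly divides $L$ and $\sigma$ lies in an inertia group at $p$, then $(\sigma-1)^2=0$ on $J_0(L)[q^\infty]$.
\end{description}

We also need the usual identity behind twisting. Let $r\geq1$ and $x$ be integers and let $\gamma=\mat abcd\in\Gamma_0(Lr^2)$. Multiplying out shows that $t_{x/r}\,\gamma\, t_{-d^2x/r}\in\Gamma_0(L)$. So, for a modular form $F$ on $\Gamma_0(L)$,
\begin{equation}\label{twist}
  (F|t_{x/r})|\gamma=F|t_{d^2x/r}.
\end{equation}

\section{A vanishing criterion for modular forms modulo $q$}
For $L$ prime to $q$, let $\CM(L)\subset k[[\fq]]$ be the space of reductions of the modular forms of weight $q+1$ on $\Gamma_0(L)$ with Fourier coefficients in $\CO$. We have the classical congruences $E_{q-1}\equiv1$ and $E_{q+1}\equiv E_2\pmod q$ (see \cite[\S3]{SD}). Hence $\CM(L)$ contains $\overline{E}_2$, as well as the reduction of every weight-two form on $\Gamma_0(L)$ with coefficients in $\CO$.

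\begin{lem}\label{oneprime}
If $p\neq q$ and $r=p^{v_p(L)+1}$, then $\CM(L)\cap k[[\fq^r]]=0$.
\end{lem}
\begin{proof}
Let $G=\overline{F}$ lie in the intersection, and put $\gamma=\mat 10L1$. By \eqref{twist}, $F|t_{1/r}-F$ is a modular form on $\Gamma_1(Lr^2)$. Its coefficients lie in $q\CO$, so F2 gives
\[F|t_{1/r}\gamma\equiv F|\gamma=F\pmod q.\]
Let $L_0$ be the prime-to-$p$ part of $L$. The first column of $t_{1/r}\gamma$ is $p^{-1}(p+L_0,\,pL)$. The integers $p+L_0$ and $pL$ are coprime, so they form the first column of some $\gamma'\in\Gamma_0(L)$, and
\[t_{1/r}\gamma=\gamma'\begin{pmatrix}1/p&y\\0&p\end{pmatrix}\quad\text{with }y\in\BZ[1/p].\]
Since $F|\gamma'=F$ and $p^{q+1}\equiv p^2\pmod q$, the congruence becomes
\[p^{-2}\,G(\zeta\fq^{1/p^2})=G(\fq)\]
for a root of unity $\zeta\in k$. If $G$ were not constant, the least positive exponents on the two sides would differ. So $G$ is constant and $(p^2-1)G=0$. But a constant satisfies the hypothesis for every prime $p\neq q$. Taking $p=2$, we get $3G=0$, and hence $G=0$.
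\end{proof}

\begin{prop}\label{vanish}
Let $G\in\CM(L)$ and let $S$ be a finite set of primes different from $q$. Suppose that every $m\geq1$ with $a_m(G)\neq0$ is divisible by $p^{v_p(L)+1}$ for some $p\in S$. Then $G=0$.
\end{prop}
\begin{proof}
We use induction on $\#S$, for all $L$ at once. If $S$ is empty, then $G$ is constant and Lemma~\ref{oneprime} applies. Otherwise choose $p\in S$, put $r=p^{v_p(L)+1}$ and write $G=\overline F$. By \eqref{twist}, $F-r^{-1}\sum_{x\bmod r}F|t_{x/r}$ is a form on $\Gamma_0(Lr^2)$. Its reduction $\sum_{r\nmid m}a_m(G)\fq^m$ satisfies the hypothesis for $Lr^2$ and $S\setminus\{p\}$, and so is zero. Thus $G\in k[[\fq^r]]$, and $G=0$ by Lemma~\ref{oneprime}.
\end{proof}

\section{Quadratic modular units}
\subsection{}Let $\chi$, $N=\ff^2M$ and $q$ be as in Theorem~\ref{main}. We take $\chi$ primitive and write $X=X_0(N)$. Being the odd conductor of a quadratic character, $\ff$ is square-free. For $p\mid N$ put
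\[r_p:=p^{v_p(M)+1}.\]
If $p\nmid\ff$, then $r_p=p^{v_p(N)+1}$. If $p\mid\ff$, then $p$ exactly divides $N/r_p$, so $z\mapsto r_pz$ defines a map $X\rightarrow X_0(N/r_p)$ of degree $r_p$, totally ramified at $\infty$. Let $\pi_p$ denote push-forward along this map. Let $\CI$ be the set of operators
\[T_\ell-\chi(\ell)(1+\ell)\quad(\ell\nmid Nq),\qquad \pi_p\quad(p\mid\ff),\qquad \phi-\chi(q).\]

Over $K$ and over $k$, each $\tau\in\CI$ can be applied to divisors and divisor classes, compatibly with reduction. It can also be applied to nonzero rational functions, by pull-back, norm and Galois conjugation. We write this action exponentially, so that $\dv(g^\tau)=\tau\dv(g)$. On expansions at $\infty$, the automorphism $\phi$ acts through the coefficients, and the Tate curve gives the usual formulas
\[g^{T_\ell}=g(\fq^\ell)\prod_{\zeta^\ell=1}g(\zeta\fq^{1/\ell}),\qquad g^{\pi_p}=\prod_{\zeta^{r_p}=1}g(\zeta\fq^{1/r_p}).\]
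Take logarithmic derivatives. We find that $\partial(g^\tau)=0$ for all $\tau\in\CI$ if and only if the coefficients $a_m=a_m(\partial g)$ satisfy, for all $m\geq0$,
\begin{equation}\label{rec}
\begin{cases}
  a_{m\ell}+\ell a_{m/\ell}=\chi(\ell)(1+\ell)a_m&\text{for }\ell\nmid Nq,\\
  a_{mr_p}=0&\text{for }p\mid\ff,\\
  \phi(a_m)=\chi(q)a_m.
\end{cases}
\end{equation}

\subsection{}We now write down units that satisfy \eqref{rec}. For related generalizations of the eta function, see \cite{Ga}. Let $\fg$ be the Gauss sum of $\chi$. Then $\phi(\fg)=\chi(q)\fg$, and $\fg\in\CO^\times$ because $\fg^2=\pm\ff$. Put
\[\Delta_\chi(z):=\prod_{x\bmod\ff}\Delta(z+x/\ff)^{\chi(x)},\]
which is $\Delta$ when $\chi=1$. Its logarithmic derivative is
\begin{equation}\label{Echi}
  E_\chi:=\partial\Delta_\chi=\sum_{x\bmod\ff}\chi(x)E_2(z+x/\ff)=\chi(0)-24\fg\sum_{m\geq1}\chi(m)\sigma_1(m)\fq^m,
\end{equation}
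where $\chi(0)$ is $1$ if $\chi=1$ and $0$ otherwise. The logarithmic derivative of $\Delta_\chi(dz)$ is $d\cdot E_\chi(dz)$.

\begin{defn}
Let $\CU$ be the group of products $\prod_{d\mid M}\Delta_\chi(dz)^{n_d}$ with $n_d\in\BZ$, subject to $\sum_d n_d=0$ when $\chi=1$.
\end{defn}

\begin{lem}\label{units}
\leavevmode
\begin{enumerate}
  \item For $d\mid M$, the coefficients of $E_\chi(dz)$ satisfy \eqref{rec}, and its reduction lies in $\CM(N)$.
  \item Every $u\in\CU$ is a rational function on $X_K$ whose divisor is supported on the cusps. It reduces to a nonzero function $\overline u$ on $X_k$, and $\dv(\overline u)$ is the reduction of $\dv(u)$.
  \item For $u\in\CU$ and $\tau\in\CI$, the function $\overline u^{\,\tau}$ is constant.
\end{enumerate}
\end{lem}
\begin{proof}
(1) In view of \eqref{Echi}, the first relation follows from $\sigma_1(m\ell)+\ell\sigma_1(m/\ell)=(1+\ell)\sigma_1(m)$ and $\chi^2=1$. The second holds because $mr_p/d$, if it is an integer, is divisible by $p$. The third follows from $\phi(\fg)=\chi(q)\fg$. Moreover $E_\chi\equiv\sum_x\chi(x)E_{q+1}|t_{x/\ff}\pmod q$, and this sum is a form on $\Gamma_0(\ff^2)$ by \eqref{twist}, since $\chi^2=1$. Replacing $z$ by $dz$ gives a form on $\Gamma_0(N)$.

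(2) In the same way, \eqref{twist} shows that $\Delta_\chi$ has level $\Gamma_0(\ff^2)$ and weight $12\sum_x\chi(x)$, which is zero unless $\chi=1$. So $u$ is a function on $X$ with no zero or pole outside the cusps. Its expansion lies in $\fq^{\BZ}\CO[[\fq]]^\times$. Hence $u$ is defined over $K$, and its divisor on $X_\CO$ does not contain the irreducible fibre $X_k$. This divisor is therefore a combination of cuspidal sections, and we restrict it to $X_k$.

(3) By (1) we have $\partial(u^\tau)=0$. In characteristic zero this means that $u^\tau$ is constant. Now reduce modulo $q$.
\end{proof}

\subsection{}The main step of the proof is the following converse to Lemma~\ref{units}.

\begin{prop}\label{factor}
Let $n\geq0$ and $g\in k(X)^\times$. Suppose that
\begin{enumerate}
  \item[(a)] $q^n$ divides $\ord_x(g)$ at every point $x\in X(k)$ that is not a cusp;
  \item[(b)] $g^\tau$ is a $q^n$-th power in $k((\fq))$ for every $\tau\in\CI$.
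\end{enumerate}
Then $g=\overline u\,h^{q^n}$ for some $u\in\CU$ and $h\in k(X)^\times$.
\end{prop}
\begin{proof}
The case $n=0$ is trivial, so let $n\geq1$. It is enough to find $u\in\CU$ with
\begin{equation}\label{goal}
  \partial g=\partial\overline u.
\end{equation}
Indeed, $g/\overline u$ then has zero differential, so $g=\overline u\,g_1^q$ with $g_1\in k(X)^\times$. By Lemma~\ref{units}(2),(3) and the uniqueness of $q$-th roots in characteristic $q$, the function $g_1$ satisfies (a) and (b) for $n-1$, and we conclude by induction.

By (a), the differential $dg/g=\partial g\cdot d\fq/\fq$ is a global section of $\Omega^1(\mathrm{cusps})$ on $X_k$. By Serre duality $H^1(X_k,\Omega^1(\mathrm{cusps}))=0$, so this section lifts to $X_\CO$. A lift is a weight-two form with coefficients in $\CO$, and therefore $\partial g\in\CM(N)$. By (b), the coefficients of $\partial g$ satisfy \eqref{rec}. In particular they lie in $\BF_q\overline\fg$, which is the set of solutions of $a^q=\chi(q)a$.

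The coefficients of $d\cdot\overline E_\chi(\fq^d)$ lie in the same line, and the first nonconstant term of this series is $-24d\,\overline\fg\,\fq^d\neq0$. Going through the divisors of $M$ in increasing order, we can therefore choose integers $n_d$ such that, with
\[v:=\prod_{d\mid M}\overline\Delta_\chi(\fq^d)^{n_d}\in k((\fq))^\times\quad\text{and}\quad G:=\partial(g/v)=\sum_{m\geq0}a_m\fq^m,\]
we have $a_d=0$ for all $d\mid M$. By Lemma~\ref{units}(1), $G$ lies in $\CM(N)$ and satisfies \eqref{rec}.

We claim that $G=0$. Writing $g/v=c\,\fq^e\prod_{i\geq1}(1-c_i\fq^i)$ with $c,c_i\in k$, we get $a_m=-\sum_{i\mid m}i\,c_i^{m/i}$ for $m\geq1$. The terms with $q\mid i$ vanish, so
\[a_{mq}=a_m^q.\]
By induction on $m$, this and the first line of \eqref{rec} give $a_{dm}=0$ whenever $d\mid M$ and $m\geq1$ is prime to $N$. These indices $dm$ are exactly the positive integers divisible by no $r_p$ with $p\mid N$. The second line of \eqref{rec} disposes of the multiples of $r_p$ for $p\mid\ff$. So every $m\geq1$ with $a_m\neq0$ is divisible by $r_p=p^{v_p(N)+1}$ for some $p\mid N$ with $p\nmid\ff$, and the claim follows from Proposition~\ref{vanish}.

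Thus $\partial g=\partial v$, which proves \eqref{goal} if $\chi\neq1$. If $\chi=1$, put $s=\sum_dn_d$. It suffices to show that $q\mid s$, for then we may replace $n_1$ by $n_1-s$ without changing $\partial v$. The function $H=E_{q-1}^{12}/\Delta^{q-1}$ is a monic polynomial in $j$ of degree $q-1$ over $\BZ_{(q)}$. The roots of $\overline H$ have multiplicity less than $q$, so by F1 there is a non-cuspidal point $x\in X(k)$ with $q\nmid\ord_x(\overline H)$. Now $v_0=v/\overline\Delta^{\,s}$ is the reduction of an element of $\CU$, and $\partial\overline H=\partial\overline\Delta$ because $\overline E_{q-1}=1$. Hence $g/(v_0\overline H^{\,s})$ has zero differential, and is a $q$-th power in $k(X)$. Taking its order at $x$ and using (a), we get $q\mid s$.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\subsection{}Let $P\in J_0(N)(\chi)$ with $q^nP=0$. We must show that $P\in\CC_0(N)$. The point $P$ is defined over $\BQ(\mu_\ff)\subset K$.

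\begin{lem}\label{killed}
We have $\tau P=0$ for every $\tau\in\CI$.
\end{lem}
\begin{proof}
By hypothesis $\phi P=\chi(q)P$. For $\ell\nmid Nq$ we have $\Frob_\ell P=\chi(\ell)P$, so F4 gives $T_\ell P=\chi(\ell)(1+\ell)P$. For $p\mid\ff$, choose $\sigma$ in an inertia group at $p$ with $\chi(\sigma)=-1$. Since $\pi_p$ is defined over $\BQ$, the element $\sigma$ acts by $-1$ on $\pi_pP\in J_0(N/r_p)[q^\infty]$. By F5 we get $4\pi_pP=0$, and hence $\pi_pP=0$.
\end{proof}

\subsection{}Let $Z$ be a divisor on $X_k$ representing $\overline P$, and write $q^nZ=\dv(g)$. For $\tau\in\CI$, Lemma~\ref{killed} shows that $\tau Z$ is the divisor of a function $h_\tau$. So $g^\tau$ is a constant multiple of $h_\tau^{q^n}$, and is a $q^n$-th power because $k$ is algebraically closed. Proposition~\ref{factor} now gives $g=\overline u\,h^{q^n}$ with $u\in\CU$, whence
\[\dv(\overline u)=q^n\bigl(Z-\dv(h)\bigr).\]
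The cusps remain distinct modulo $q$. So Lemma~\ref{units}(2) shows that $\dv(u)=q^nZ'$, where $Z'$ is a cuspidal divisor of degree zero that reduces to $Z-\dv(h)$. The class of $Z'$ and the point $P$ both lie in $J_0(N)(K)[q^n]$, and they have the same reduction. By F3 they are equal, so $P\in\CC_0(N)$. \qed

\end{document}
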